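\documentclass[11pt,reqno]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\aT}{\mathfrak{a}_T}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\id}{\operatorname{id}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
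\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The density threshold in Problem 155]{The exact density threshold in\\ Scottish Book Problem 155}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B04, Secondary 46B26, 03E17, 54E40}
\keywords{Banach space, locally isometric map, density, partition into closed sets, Scottish Book}

\begin{document}

\begin{abstract}
Let $\aT$ be the least size of an uncountable partition of $[0,1]$ into closed sets. We prove that a locally isometric bijection between real Banach spaces of density less than $\aT$ is an isometry, and that for every $\kappa\ge\aT$ the space $c_0(\kappa)$ has a bijection onto itself which preserves all distances at most $1$ and is not an isometry. Moreover, if $\kappa^{\aleph_0}=\kappa$, then every Banach space of density $\kappa$ is the source of such a bijection, with a reflexive target when the source is reflexive. In contrast, we construct in ZFC Banach spaces of arbitrarily large density on which every locally isometric surjection is an isometry.
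\end{abstract}

\maketitle

\section{Introduction}

A map $U\colon X\to Y$ between real Banach spaces is \emph{locally isometric} if each point of $X$ is the center of a ball on which $U$ preserves all pairwise distances. In Problem~155 of the Scottish Book, Mazur and Sternbach asked whether a locally isometric bijection must be an isometry \cite[Problem~155]{mauldin}. We call $X$ \emph{flexible} if it is the source of a counterexample, with an arbitrary Banach space as target, and \emph{rigid} otherwise.

Mazur and Sternbach noted that the answer is positive when $U^{-1}$ is continuous or $Y$ is strictly convex. For a proof of the first assertion, see Basso \cite[Corollary~1.3]{basso}. Mori showed that separable spaces are rigid, and his theorem covers surjections as well \cite[Theorem~3]{mori}. Ishiki recently found the first counterexample \cite[Theorem~1.1]{ishiki}. It comes from a recursion of length $(2^{\cont})^+$, where $\cont=2^{\aleph_0}$, and this cardinal is the resulting bound for the density. The source is an $\ell_1$-space, and the target is assembled during the recursion. Ishiki also asked for further conditions on the spaces which force a positive answer \cite[Problem~5.1]{ishiki}.

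We determine exactly the densities in which counterexamples exist. Let $\aT$ be the least uncountable cardinal $\lambda$ such that $[0,1]$ has a partition into $\lambda$ nonempty closed sets. We say that a map \emph{preserves short distances} if it preserves every distance at most $1$. Such a map is isometric on every closed ball of radius $1/2$.

\begin{theorem}\label{thm:threshold}
For an infinite cardinal $\kappa$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:card} We have $\kappa\ge\aT$.
\item\label{it:czero} There is a bijection $U\colon c_0(\kappa)\to c_0(\kappa)$ which preserves short distances and is not an isometry.
\item\label{it:some} Some Banach space of density $\kappa$ is flexible.
\end{enumerate}
\end{theorem}

It is known that $\aleph_1\le\mathfrak d\le\aT\le\cont$, where $\mathfrak d$ is the dominating number \cite[Section~2]{brian}. Hence $c_0(\cont)$ is flexible in ZFC, while the existence of a counterexample of density $\aleph_1$ is independent of ZFC. It follows from the continuum hypothesis, and it is refuted by Martin's axiom together with $\cont>\aleph_1$. It is also consistent with $\cont>\aleph_1$, see \cite{miller}. Partitions into Borel sets play a comparable role in Problem~1 of the Scottish Book, see \cite{osipov}.

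In density $\cont$, no condition on the source alone can give a positive answer.

\begin{theorem}\label{thm:every}
Let $X$ be a Banach space whose density $\kappa$ is infinite and satisfies $\kappa^{\aleph_0}=\kappa$. Then there are a Banach space $Y$ and a bijection $U\colon X\to Y$ which preserves short distances and is not an isometry. Each of the following choices is possible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:CK} The space $Y$ is $C(K)$ for a compact Hausdorff space $K$.
\item\label{it:refl} The space $Y$ is reflexive, provided that $X$ is reflexive.
\item\label{it:self} We have $Y=X$, provided that $X$ is $\ell_\infty$, $L_\infty[0,1]$, or $\ell_\infty/c_0$.
\end{enumerate}
\end{theorem}

One might now expect that every space of sufficiently large density is flexible. This is false in ZFC, as the next theorem shows. It applies, for instance, to $\kappa=\beth_\omega$.

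\begin{theorem}\label{thm:rigid}
Let $\kappa$ be an uncountable strong limit cardinal of countable cofinality, and let $\varepsilon>0$. There is a norm $\norm{\cdot}$ on $\ell_2(\kappa)$ with
\[
\norm{x}_2\le\norm{x}\le(1+\varepsilon)\norm{x}_2
\]
such that every locally isometric surjection from $(\ell_2(\kappa),\norm{\cdot})$ onto a Banach space is an affine isometry.
\end{theorem}

With its usual norm, $\ell_2(\kappa)$ is flexible for all $\kappa\ge\cont$. Indeed, apply Theorem~\ref{thm:every} to $\ell_2(\cont)$ and take the $\ell_2$-sum with an identity map. Thus rigidity is not an isomorphic invariant. Under the generalized continuum hypothesis, our theorems give a complete answer in terms of density.

\begin{corollary}\label{cor:gch}
Assume GCH, and let $\kappa$ be an infinite cardinal. Some Banach space of density $\kappa$ is flexible if and only if $\kappa$ is uncountable. All Banach spaces of density $\kappa$ are flexible if and only if $\kappa$ has uncountable cofinality.
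\end{corollary}

We take from \cite{ishiki} the strategy of sending remote source points to missing target points by transfinite recursion, with additional target coordinates securing injectivity. Our source space, however, stays fixed. We start from a bounded map which preserves short distances and modify it inside many widely separated balls. In $c_0(\kappa)$, one ball can cover an arbitrary bounded closed set of missing points. The missing points form a $G_\delta$ set, and such a set splits into at most $\aT$ bounded closed pieces. Conversely, we show that any counterexample induces an uncountable partition of some line segment in the target. Theorem~\ref{thm:rigid} has a different mechanism. There the Erd\H{o}s--Rado theorem transfers an asymptotic parallelogram law from the source to the target.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:tools} contains two elementary lemmas and the results which we quote. In Section~\ref{sec:filling}, we construct the bounded maps and their modifications inside a ball. Section~\ref{sec:rigidity} treats rigid spaces and includes the proof of Theorem~\ref{thm:rigid}. In Section~\ref{sec:counterexamples}, we prove Theorems~\ref{thm:threshold} and~\ref{thm:every} and state what remains open.

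\medskip
\noindent\textbf{Conventions and notation.}
We work in ZFC and with real scalars. The closed ball in $X$ with center $x$ and radius $r$ is $B_X(x,r)$, and $B_X=B_X(0,1)$. The density $\dens X$ is the least cardinality of a dense subset of $X$. Finite products of Banach spaces, including $\R^n$, carry the maximum norm. We write $s^+=\max\set{s,0}$ and $\dist(x,\emptyset)=\infty$.

\section{Metric, linear, and combinatorial tools}\label{sec:tools}

We first explain how modifications inside separated balls are combined. We then state the facts about partitions and Banach spaces which are needed later.

\subsection{Separated balls}

A locally isometric map between Banach spaces is 1-Lipschitz, as one sees by subdividing segments. Similarly, a map on a Banach space is 1-Lipschitz if it is 1-Lipschitz on each of two closed sets which cover the space. We refer to the latter fact as \emph{pasting}.

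\begin{lemma}\label{lem:holes}
Let $X$ be a Banach space of uncountable density $\kappa$, and let $R_n>0$ for $n\ge1$. There are pairwise disjoint open balls $H_{n,\xi}\subset X$ of radius $R_n$, where $n\ge1$ and $\xi<\kappa$, with the following property. Let $\Phi\colon X\to Y$ be a bounded map into a Banach space. Suppose that each $h_{n,\xi}\colon X\to Y$ preserves short distances and equals $\Phi$ outside $H_{n,\xi}$. Let $U$ equal $h_{n,\xi}$ on $H_{n,\xi}$ and $\Phi$ outside the union of these balls. Then $U$ preserves short distances but does not preserve all distances.
\end{lemma}

\begin{proof}
Fewer than $\kappa$ vectors never span a dense subspace of $X$. Riesz's lemma and transfinite recursion therefore give unit vectors $u_\xi$, $\xi<\kappa$, at mutual distances at least $1/2$. Choose $\lambda_n\ge4(R_n+1)$ with $\lambda_{n+1}\ge\lambda_n+R_n+R_{n+1}+2$, and let $H_{n,\xi}$ have center $\lambda_nu_\xi$. Distinct balls are at distance at least $2$. Hence $U$ agrees with a single $h_{n,\xi}$ on any two points at distance at most $1$. Finally, the complement of the union of the balls contains their boundaries, so it is unbounded, and $U$ is bounded on it.
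\end{proof}

We call these balls \emph{holes}.

\subsection{Partitions}

We use the following theorem of Brian \cite[Theorem~2.4]{brian}, which extends a result of Miller \cite{miller}. Let $\lambda$ be an uncountable cardinal. If some uncountable Polish space has a partition into $\lambda$ nonempty $F_\sigma$ sets, then every uncountable Polish space has a partition into $\lambda$ nonempty compact sets.

\begin{lemma}\label{lem:partition}
Every $G_\delta$ subset $G$ of a Banach space $N$ is the union of at most $\aT$ pairwise disjoint bounded closed subsets of $N$.
\end{lemma}

\begin{proof}
Write $N\setminus G=\bigcup_{m\ge1}A_m$ with closed sets $A_m$. Define a continuous map $q\colon N\to[0,1]^\omega$ by
\[
q_0(y)=\frac1{1+\norm y},\qquad q_m(y)=\min\set{1,\dist(y,A_m)}\quad(m\ge1).
\]
Then $G=q^{-1}((0,1]^\omega)$. By Brian's theorem, the Polish space $(0,1]^\omega$ has a partition into $\aT$ compact sets. Their preimages are closed in $N$. They are bounded because $q_0$ is bounded away from zero on each of them.
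\end{proof}

We also need a consequence of the Erd\H{o}s--Rado theorem \cite{erdos-rado}. Let $\kappa$ be an uncountable strong limit cardinal, and let $m\ge1$. For every coloring of the $m$-element subsets of a set of size $\kappa$ with fewer than $\kappa$ colors, there is an infinite set whose $m$-element subsets all have the same color.

\subsection{Two linear facts}

Figiel's theorem \cite{figiel} states that if $V\colon X\to Y$ is a distance preserving map between Banach spaces and $V(0)=0$, then there is a linear map $P\colon\spn V(X)\to X$ of norm at most one with $P\circ V=\id_X$.

Let $L$ be a compact Hausdorff space, and let $K\subset B_{C(L)}$ be compact for pointwise convergence. Then $K$ is weakly compact by Grothendieck's theorem \cite{grothendieck}, and so is its closed absolutely convex hull by Krein's theorem. The construction of Davis, Figiel, Johnson, and Pe{\l}czy\'nski \cite{dfjp} yields a reflexive Banach space $E$, continuously included in $C(L)$, whose unit ball contains $K$. After replacing the norm of $E$ by its maximum with the supremum norm, we have
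\begin{equation}\label{eq:dfjp}
K\subset B_E\subset B_{C(L)}.
\end{equation}
The set $B_E$ is weakly compact in $C(L)$, and hence closed. The same statements hold for $C(L)^2$, which is again a space of continuous functions.

\section{Filling a hole}\label{sec:filling}

Our modifications use bounded maps which preserve short distances and can be turned off gradually. A \emph{switch of width $T>0$} from a Banach space $X$ to a Banach space $E$ is a 1-Lipschitz map $\Theta\colon X\times\R\to E$ with the following properties.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item We have $\Theta(x,s)=0$ for $s\le0$.
\item We have $\Theta(x,s)=\Phi(x)$ for $s\ge T$, where $\Phi\colon X\to E$ is injective and preserves short distances.
\end{enumerate}
We call $\Phi$ the \emph{base map}. It satisfies $\norm{\Phi(x)}\le T$. Since $X\times\R$ has the maximum norm, the map $x\mapsto\Theta(x,s(x))$ is 1-Lipschitz for every 1-Lipschitz function $s\colon X\to\R$.

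\subsection{Existence of switches}

For $u,s\in\R$, put
\[
[u]_s=\max\set{-s^+,\min\set{u,s^+}}.
\]
This is a 1-Lipschitz function of $(u,s)$. We apply it coordinatewise to vectors. Define
\[
\gamma(u)=\bigl(\dist(u,4\Z),\ \dist(u+1,4\Z)-1\bigr),
\qquad
\theta_0(u,s)=[\gamma(u)]_s.
\]
Then $\gamma\colon\R\to\R^2$ is 1-Lipschitz, $\gamma(0)=0$, and $\norm{\gamma(u)}\le2$. The first coordinate of $\gamma$ has its corners at the even integers, and the second at the odd integers. On any interval of length $1$, one of them is therefore affine with slope $\pm1$. In particular, $\gamma$ preserves short distances.

For injectivity we use the map $\Psi\colon X\times\R\to X$ given by
\[
\Psi(x,s)=\frac{\min\set{s^+,1}}{4}\cdot\frac{x}{1+\norm x}.
\]
The map $x\mapsto x/(1+\norm x)$ is 2-Lipschitz and bounded by $1$, and its inverse is $y\mapsto y/(1-\norm y)$. Thus $\Psi$ is 1-Lipschitz, and $\Psi(\cdot,1)$ is injective and bi-Lipschitz on bounded sets.

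\begin{lemma}\label{lem:switch}
Let $X$ be a closed subspace of $W=C_0(L)$, where $L$ is a locally compact Hausdorff space. There is a switch of width $2$ from $X$ to $W^3$ whose base map is bi-Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
Put $\Theta(x,s)=(\theta_0(x(\cdot),s),\Psi(x,s))$. This lies in $W^3$ because $\theta_0(0,s)=0$. The map $\Theta$ is 1-Lipschitz and vanishes for $s\le0$. For $s\ge2$, it equals $(\gamma\circ x,\Psi(x,1))$. If $\norm{x-x'}\le1$, then $\norm{\gamma(x(l))-\gamma(x'(l))}=\abs{x(l)-x'(l)}$ for every $l\in L$. Taking the supremum shows that the base map preserves short distances. Its remaining properties come from $\Psi$.
\end{proof}

If $X$ has infinite density $\kappa$, we may take $L=B_{X^*}$ with the weak$^*$ topology. The Stone--Weierstrass theorem then gives $\dens C(L)\le\kappa$, so
\begin{equation}\label{eq:size}
\abs{C(B_{X^*})}\le\kappa^{\aleph_0}.
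\end{equation}

\begin{lemma}\label{lem:reflexive-switch}
Let $X$ be a reflexive space of infinite density $\kappa$. There is a switch of width $5$ from $X$ to a reflexive space $E$ with $\abs E\le\kappa^{\aleph_0}$.
\end{lemma}

\begin{proof}
We smooth $\theta_0$ by setting
\[
\theta(u,s)=2\int_0^1\!\!\int_0^1\theta_0\Bigl(\frac{u+p}2,\frac{s-q}2\Bigr)\,dp\,dq.
\]
The map $\theta\colon\R^2\to\R^2$ is continuously differentiable and 1-Lipschitz. It vanishes for $s\le0$ and is independent of $s$ for $s\ge5$. Since one coordinate of $\gamma$ is affine with slope $\pm1$ on $[u/2,u/2+1]$, the map $\theta(\cdot,5)$ preserves short distances. Let $L=B_{X^*}$, and define $G\colon X\times\R\to C(L)^2$ by
\[
G(x,s)(f)=\theta(f(x),s).
\]
Then $G(\cdot,5)$ also preserves short distances.

For $N\ge1$, let $K_N\subset B_{C(L)^2}$ consist of the functions
\[
f\longmapsto D\theta(f(x),s)\,(f(v),b),
\qquad
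\norm x\le N,\quad\norm v\le1,\quad0\le s\le5,\quad\abs b\le1.
\]
Allowing all $s\in\R$ produces the same set. Give $x$ and $v$ the weak topology. The parameter set is then compact by reflexivity, and the value at each fixed $f$ depends continuously on the parameters. Hence $K_N$ is pointwise compact. By \eqref{eq:dfjp}, there is a reflexive space $E_N$ with $K_N\subset B_{E_N}\subset B_{C(L)^2}$.

Let $z,z'\in B_X(0,N)\times\R$ be distinct. Differentiation along the segment from $z$ to $z'$ expresses $(G(z')-G(z))/\norm{z'-z}$ as the integral over $[0,1]$ of a norm continuous function with values in $K_N$. This quotient therefore lies in the closed convex set $B_{E_N}$. Since $G(0,0)=0$, the restriction of $G$ to $B_X(0,N)\times\R$ is a 1-Lipschitz map into $E_N$.

For $n\ge0$, put
\[
\Theta_n(x,s)=G\bigl(x,\min\set[\big]{s,\,7-\abs[\big]{\norm x-n}}\bigr).
\]
This map vanishes when $\abs{\norm x-n}\ge7$. By pasting along $\norm x=n+7$, it is 1-Lipschitz from $X\times\R$ to $E_{n+7}$. At each point, at most $14$ of the maps $\Theta_n$ are nonzero. Let $E'$ be the $\ell_2$-sum of the spaces $E_{n+7}$, with the equivalent norm
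\[
\norm{(e_n)}=\max\set[\Big]{\sup_n\norm{e_n},\ \frac16\Bigl(\sum_n\norm{e_n}^2\Bigr)^{1/2}}.
\]
The space $E=E'\times X$ is reflexive, and $\abs E\le\kappa^{\aleph_0}$ by \eqref{eq:size}. As $\sqrt{28}<6$, the map $\Theta=((\Theta_n)_n,\Psi)$ is 1-Lipschitz into $E$. It vanishes for $s\le0$. For $s\ge5$, it is independent of $s$ and injective in $x$.

Finally, let $\norm{x-x'}\le1$, and let $n$ be the integer part of $\norm x$. Then $\Theta_n(\cdot,5)$ equals $G(\cdot,5)$ at both points. The norm of $E_{n+7}$ dominates the supremum norm, so $\norm{\Theta(x,5)-\Theta(x',5)}\ge\norm{x-x'}$.
\end{proof}

\subsection{Covering a point and covering a closed set}

For $p<q$, let $\chi_{p,q}\colon\R\to\R^2$ vanish outside $(p,q)$ and, on $[p,q]$, run once at unit speed around the boundary of the square $[0,(q-p)/4]^2$. This map is 1-Lipschitz. On $(p,q)$, it is injective and does not vanish.

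The first filling lemma applies to any switch and reaches one prescribed point.

\begin{lemma}\label{lem:point}
Let $\Theta$ be a switch of width $T$ from $X$ to $E$, with base map $\Phi$. Let $n\ge1$, and let $H\subset X$ be the open ball with center $a$ and radius $R=2n+3T+1$. Let $y=(y_1,y_2,y_3)\in E^3$ satisfy $\norm y\le n$. Let $Z\subset E$ be a linear subspace containing $y_3$, and let $\tau_1,\tau_2\in E$ be unit vectors which are linearly independent modulo $Z$. There is a map $h\colon X\to E^3$ with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} It preserves short distances and equals $(\Phi,0,0)$ outside $H$.
\item\label{P2} It is injective on $H$, and $h(a)=y$.
\item\label{P3} For $x\in H\setminus\set a$, the third coordinate of $h(x)$ belongs to the set $(Z+\R\tau_1+\R\tau_2)\setminus Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t=\norm{x-a}$ and $\chi_{0,R}=(\chi^1,\chi^2)$. Put $w=y_2-\Phi(a)$, so that $\norm w\le n+T$. Define $h=(h_1,h_2,h_3)$ by
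\begin{align*}
h_1(x)&=(1-t/n)^+y_1+\Theta(x,t-n),\\
h_2(x)&=\min\set[\Big]{1,\frac{(R-t)^+}{n+T}}\,w+\Theta(x,R-n-T-t),\\
h_3(x)&=(1-t/R)^+y_3+\tfrac14\bigl(\chi^1(t)\tau_1+\chi^2(t)\tau_2\bigr).
\end{align*}
On either side of $t=n$, one summand of $h_1$ is constant and the other is 1-Lipschitz. The same holds for $h_2$ on either side of $t=R-n-T$. Both maps are thus 1-Lipschitz by pasting. The Lipschitz constant of $h_3$ is at most $n/R+1/2\le1$. The formulas give $h(a)=y$, and $h=(\Phi,0,0)$ for $t\ge R$. Moreover,
\begin{equation}\label{eq:two-zones}
h_1=\Phi\quad\text{for }t\ge n+T,
\qquad
h_2=w+\Phi\quad\text{for }t\le n+T+1.
\end{equation}
Two points at distance at most $1$ lie together in one of these two regions. This proves \ref{P1}.

Since $\chi_{0,R}$ does not vanish on $(0,R)$, we obtain \ref{P3}. For $x\in H$, the class of $h_3(x)$ modulo $Z$ determines $\chi_{0,R}(t)$, and hence $t$. By \eqref{eq:two-zones}, the value $h(x)$ then determines $\Phi(x)$, and hence $x$. This proves \ref{P2}.
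\end{proof}

In $c_0(\kappa)$, a single hole can cover a whole closed set.

\begin{lemma}\label{lem:closed}
Let $X=c_0(\kappa)$ with $\kappa$ infinite, let $E=X^3$, and let $\Theta$ and $\Phi$ be given by Lemma~\ref{lem:switch}. Put $F=E\times\R^3$. Let $N$ be a Banach space which is linearly isometric to $X$ and contains $E$ as a subspace. Let $n\ge1$, let $C\subset B_N(0,n)$ be closed and possibly empty, and let $H\subset X$ be an open ball of radius $R=2n+11$. There is a map $h\colon X\to N\times F$ with the following properties.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} It preserves short distances and equals $(\Phi,0)$ outside $H$.
\item\label{C2} It is injective on $H$, and $h(H)$ is an $F_\sigma$ set.
\item\label{C3} We have $h(H)\cap(N\times\set0)=C\times\set0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi\colon X\to N$ be a surjective linear isometry, and let $a$ be the center of $H$. Write $t=\norm{x-a}$ and $A=2n+6$. Define $h_1\colon X\to N$ and $(h_2,h_3,h_4)\colon X\to E\times\R\times\R^2=F$ by
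\begin{align*}
h_1(x)&=\pi\bigl([x-a]_{A-t}\bigr)+\Theta(x,t-A),\\
h_2(x)&=\Theta(x,\min\set{t-n,R-t}),\\
h_3(x)&=\min\set{\dist(\pi(x-a),C),\,(R-t)^+},\\
h_4(x)&=\chi_{n,R}(t).
\end{align*}
All four maps are 1-Lipschitz. For $h_1$, this follows by pasting along $t=A$. Let $h=(h_1,h_2,h_3,h_4)$. Then $h=(\Phi,0)$ for $t\ge R$, and
\begin{equation}\label{eq:three-zones}
\begin{aligned}
h_1(x)&=\pi(x-a)&&\text{for }t\le n+3,\\
h_2(x)&=\Phi(x)&&\text{for }n+2\le t\le2n+9,\\
h_1(x)&=\Phi(x)&&\text{for }t\ge2n+8.
\end{aligned}
\end{equation}
Two points at distance at most $1$ lie together in one of these three regions. This proves \ref{C1}.

Suppose that $x,x'\in H$ have the same image. The coordinate $h_4$ shows that their distances from $a$ are equal or are both at most $n$. They therefore lie in a common region of \eqref{eq:three-zones}, and so $x=x'$. Next, $H$ is a countable union of bounded closed sets, each contained in one of the three regions. The map $h$ is bi-Lipschitz on each such set, so the image of that set is complete and hence closed. This proves \ref{C2}.

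If $x\in H$ and $h(x)\in N\times\set0$, then $h_3(x)=0$, and thus $\pi(x-a)\in C$. Conversely, $\pi(x-a)\in C$ implies $t\le n$ and $h(x)=(\pi(x-a),0)$. Since $\pi$ is surjective, \ref{C3} follows.
\end{proof}

\section{Rigid spaces}\label{sec:rigidity}

We prove the lower bound in Theorem~\ref{thm:threshold} and then construct the spaces of Theorem~\ref{thm:rigid}.

\subsection{Small densities}

The second half of the next proof adapts the Baire category proof of Sierpi\'nski's theorem \cite{sierpinski}, according to which an interval has no nontrivial countable partition into closed sets.

\begin{proposition}\label{prop:lower}
Every Banach space $X$ with $\dens X<\aT$ is rigid.
\end{proposition}

\begin{proof}
Let $U\colon X\to Y$ be a locally isometric bijection. Since $U$ is 1-Lipschitz, it suffices to show that $g=U^{-1}|_I$ is 1-Lipschitz for each nondegenerate closed segment $I\subset Y$. We identify $I$ isometrically with a real interval.

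Put $M=U^{-1}(I)$. If $U$ is isometric on a closed ball $B$, then $M\cap B$ is complete and isometric to a subset of $I$, so it is compact. Thus $M$ is a locally compact metric space. It consequently has a partition into nonempty relatively open $\sigma$-compact sets \cite[Theorem~5.1.27]{engelking}. There are at most $\dens X$ of these, and their images form a partition of $I$ into $F_\sigma$ sets. By Brian's theorem and the assumption $\dens X<\aT$, this partition is countable. Hence $M=\bigcup_{m\ge1}M_m$ with compact sets $M_m$. The compact sets $I_m=U(M_m)$ cover $I$, and each restriction $g|_{I_m}$ is continuous.

Let $K$ be the set of points at which $g$ is discontinuous. If $t\in I\setminus K$, then $g$ maps a neighborhood of $t$ into a ball on which $U$ is isometric, so $g$ is isometric near $t$. In particular, $K$ is closed. Furthermore,
\begin{equation}\label{eq:gap}
\norm{g(p)-g(q)}\le q-p
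\quad\text{if $p<q$ in $I$ and }(p,q)\cap K=\emptyset.
\end{equation}
Indeed, $g$ is 1-Lipschitz on $(p,q)$, so it has one-sided limits at $p$ and $q$. These limits are $g(p)$ and $g(q)$ because $U$ is continuous and injective.

Suppose that $K\ne\emptyset$. By the Baire category theorem, some $I_m$ contains a nonempty relatively open subset of $K$. Hence $g|_K$ is continuous at some $t\in K$. For $s\in I$, let $s'$ be the point nearest to $s$ among the points of $K$ in the closed interval between $t$ and $s$. By \eqref{eq:gap},
\[
\norm{g(s)-g(t)}\le\abs{s-s'}+\norm{g(s')-g(t)}\longrightarrow0
\qquad(s\to t).
\]
This contradicts $t\in K$. Thus $K$ is empty, and \eqref{eq:gap} completes the proof.
\end{proof}

For strictly convex sources there is a second bound. It shows that Theorem~\ref{thm:every} does not extend to any density below $\cont$, with the possible exception of an immediate predecessor of $\cont$.

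\begin{proposition}\label{prop:strict}
Let $X$ be a strictly convex Banach space of infinite density $\kappa$, where $\kappa^+<\cont$. Then every locally isometric surjection $U$ from $X$ onto a Banach space $Y$ is an isometry.
\end{proposition}

\begin{proof}
If $Y$ is strictly convex, then $U$ preserves midpoints locally. It is then affine, and hence an isometry. Otherwise, some line meets $B_Y$ in a nondegenerate segment $[u,v]$ contained in the unit sphere. For all $s,t>0$, we then have
\begin{equation}\label{eq:flat}
\norm{su+tv}=s+t,\qquad\norm{su-tv}>\abs{s-t}.
\end{equation}
For $s\ne t$, the inequality holds because $(su-tv)/(s-t)$ is on the line and outside $[u,v]$.

Cover $X$ by $\kappa$ balls on which $U$ is isometric. Color $(p,q)\in\R^2$ with one of these balls whose image contains $pu+qv$. Fix $S\subset\R$ of size $\kappa^+$. For every $q\in\R$, there are $p<p'$ in $S$ such that $(p,q)$ and $(p',q)$ have the same color. As $\kappa^+<\cont$, two values of $q$ give the same pair and the same color. Thus four points
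\[
y,\quad y+su,\quad y+tv,\quad y+su+tv\qquad(s,t>0)
\]
have an isometric copy in $X$. By strict convexity and the equality in \eqref{eq:flat}, the copies of the second and third points lie on the segment joining the other two. Their distance is then $\abs{s-t}$, contrary to \eqref{eq:flat}.
\end{proof}

\subsection{A perturbation of the Hilbert norm}

For the rest of this section, let $\kappa$ and $\varepsilon$ be as in Theorem~\ref{thm:rigid}. We write $\abs{x}$ for the Hilbert norm of $x\in\ell_2(\kappa)$, and $(e_\alpha)_{\alpha<\kappa}$ for the standard basis. Choose infinite cardinals $\kappa_1<\kappa_2<\cdots$ with supremum $\kappa$, and put $\kappa_0=0$. Let $Q_n$ be the coordinate projection onto $\ell_2(\kappa_n)$. Its range has cardinality at most $2^{\kappa_n}<\kappa$. Set
\[
c=\min\set{\varepsilon,1/20},
\qquad
c_\alpha=c/n\quad\text{for }\kappa_{n-1}\le\alpha<\kappa_n.
\]
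Choose pairwise disjoint sets $S_\alpha\subset\kappa\setminus\set\alpha$ of size $\kappa$, one for each $\alpha<\kappa$. For $i<j$ in $S_\alpha$, put
\[
k_{ij}=\frac{e_i-e_j}{\sqrt2},\qquad g_{ij}=k_{ij}+c_\alpha e_\alpha.
\]
Let $X$ be $\ell_2(\kappa)$ with the norm
\[
\norm x=\max\set[\Big]{\abs x,\ \sup_{\alpha<\kappa}\ \sup_{i<j\text{ in }S_\alpha}\abs{\ip{x,g_{ij}}}}.
\]
Then $\abs x\le\norm x\le(1+c)\abs x$, and
\begin{equation}\label{eq:tail}
\norm x\le(1+1/n)\abs x\qquad\text{if }Q_nx=0.
\end{equation}

Fix $i<j$ in $S_\alpha$, and write $k=k_{ij}$ and $g=g_{ij}$. If $\abs h\le1/5$, then every other vector $g'=g_{i'j'}$ satisfies
\[
\abs{\ip{k+h,g'}}\le\frac12+c+\frac{1+c}5<\frac45\le\abs{k+h}.
\]
Consequently,
\begin{equation}\label{eq:near-k}
\norm{k+h}=\max\set{\abs{k+h},\ip{k+h,g}}\qquad\text{if }\abs h\le1/5.
\end{equation}
In particular, $\norm k=1$, and for $\rho>0$ we have
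\begin{equation}\label{eq:one-sided}
\norm{\rho k+h}\le\rho+\frac{\abs h^2}{2\rho}+c_\alpha h_\alpha^+
\qquad\text{if }\ip{h,k}=0\text{ and }\abs h\le\rho/5.
\end{equation}
Put $\delta_\alpha=(\sqrt{1+c_\alpha^2}-1)/2=(\abs g-1)/2$. For $\abs h\le\delta_\alpha$, we have $\abs{c_\alpha e_\alpha+h}\le1/5$ and
\[
\ip{g+h,g}-\abs{g+h}\ge\abs g^2-\abs g-(\abs g+1)\abs h\ge0.
\]
By \eqref{eq:near-k}, the norm is therefore linear near $g$:
\begin{equation}\label{eq:face}
\norm{g+h}=\norm g+\ip{h,g}\qquad\text{if }\abs h\le\delta_\alpha.
\end{equation}

Now fix a Banach space $Y$ and a locally isometric surjection $U\colon X\to Y$ with $U(0)=0$. We shall recover every coordinate of $x$ by applying a linear functional to $U(x)$. The first step is a local form of the norming functional argument in \cite{figiel}.

\begin{lemma}\label{lem:local-functional}
Suppose that $U$ is isometric on $B_X(a,r)$, and let $i<j$ in $S_\alpha$. There is $f\in B_{Y^*}$ such that
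\[
f(U(a+h)-U(a))=\ip{h,g_{ij}}\qquad\text{whenever }\abs h\le r\delta_\alpha/2.
\]
\end{lemma}

\begin{proof}
Write $g=g_{ij}$ and $s=r/2$. Since $\norm g\le2$, the points $a\pm sg$ lie in $B_X(a,r)$. Choose $f\in B_{Y^*}$ with $f(U(a+sg)-U(a-sg))=2s\norm g$. For $\abs h\le s\delta_\alpha$, equation \eqref{eq:face} gives
\begin{align*}
f(U(a+h)-U(a-sg))&\le\norm{sg+h}=s\norm g+\ip{h,g},\\
f(U(a+sg)-U(a+h))&\le\norm{sg-h}=s\norm g-\ip{h,g}.
\end{align*}
The left sides add up to $2s\norm g$, so equality holds in both lines. It remains to subtract from the first line its instance $h=0$.
\end{proof}

The next lemma is the place where the assumptions on $\kappa$ enter. For a map $z$ from a subset of $\kappa$ to $Y$, write $\Delta_{ij}z=z(i)-z(j)$.

\begin{lemma}\label{lem:ramsey}
Let $S\subset\kappa$ have size $\kappa$, let $\rho>0$, and let $u_0,\dots,u_l\colon S\to Y$ be maps. Suppose that, for all $i<j$ in $S$,
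\[
\norm{\Delta_{ij}u_q}\le\rho\quad(0\le q\le l),
\qquad
\norm{\Delta_{ij}(u_q+u_{q+1})}\ge2\rho\quad(0\le q<l).
\]
Then for every $\eta>0$ there are $i<j$ in $S$ such that $\norm{\Delta_{ij}u_q-\Delta_{ij}u_0}\le\eta$ for all $q$.
\end{lemma}

\begin{proof}
Choose $\sigma\colon Y\to X$ with $U\circ\sigma=\id_Y$. For positive integers $N$ and $N'$, consider the set of all $y\in Y$ such that $U$ is isometric on $B_X(\sigma(y),2/N)$ and $\norm{\sigma(y)-Q_{N'}\sigma(y)}\le1/N$. These countably many sets cover $Y$. By the Baire category theorem, the closure of one of them, say $A$, is a neighborhood of some point $y_0$. Fix the corresponding $N$ and $N'$. Below, $n$ ranges over the integers $n\ge N'$. If $y,y'\in A$ and $Q_n\sigma(y)=Q_n\sigma(y')$, then $\norm{\sigma(y)-\sigma(y')}\le2/N$, and hence
\begin{equation}\label{eq:same-color}
\norm{\sigma(y)-\sigma(y')}=\norm{y-y'}.
\end{equation}

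List all the maps $u_q$ and $u_q\pm u_{q+1}$ as $z_1,\dots,z_m$. They are bounded. Take sufficiently small numbers $t_n>0$ with $t_n\to0$. For every $i_1<\dots<i_m$ in $S$, we can then choose $y_n(i_1,\dots,i_m)\in A$ with
\begin{equation}\label{eq:approx}
\norm[\Big]{y_n(i_1,\dots,i_m)-y_0-t_n\sum_{p=1}^mz_p(i_p)}\le\frac{t_n}n.
\end{equation}
Color $\set{i_1,\dots,i_m}$ with the vector $Q_n\sigma(y_n(i_1,\dots,i_m))$. There are fewer than $\kappa$ colors. By the Erd\H{o}s--Rado theorem, there are $\xi_{n,1}<\dots<\xi_{n,2m}$ in $S$ such that all $m$-element sets formed from them have the same color. For an $m$-element set $J\subset\set{1,\dots,2m}$, put
\[
x_n(J)=\sigma\bigl(y_n((\xi_{n,p})_{p\in J})\bigr),
\qquad
o_n=x_n(\set{1,\dots,m}).
\]

Let $\cU$ be a free ultrafilter on the integers $n\ge N'$, and let $X_\cU$ and $Y_\cU$ be the Banach space ultrapowers. Since $U$ is isometric on $B_X(o_n,2/N)$ and $t_n\to0$, the formula
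\[
V\bigl((w_n)_\cU\bigr)=\Bigl(\frac{U(o_n+t_nw_n)-U(o_n)}{t_n}\Bigr)_\cU
\]
defines a distance preserving map $V\colon X_\cU\to Y_\cU$ with $V(0)=0$. Figiel's theorem gives a linear map $P\colon\spn V(X_\cU)\to X_\cU$ with $P\circ V=\id$.

Let $\mathcal H\subset X_\cU$ be the subspace of elements represented by bounded sequences $(w_n)$ with $Q_nw_n=0$. By \eqref{eq:tail}, the norm of $\mathcal H$ satisfies the parallelogram law. By \eqref{eq:same-color} and \eqref{eq:approx}, the sequence $(x_n(J)-o_n)/t_n$ is bounded. Since $Q_nx_n(J)=Q_no_n$, it represents an element $w(J)\in\mathcal H$.

Put $i_n=\xi_{n,m}$ and $j_n=\xi_{n,m+1}$. For a bounded map $z\colon S\to Y$, let $d(z)=(\Delta_{i_nj_n}z)_\cU$. This depends linearly on $z$. Fix $1\le p\le m$, and let
\[
J=\set{1,\dots,p-1}\cup\set m\cup\set{m+2,\dots,2m-p+1}.
\]
Let $J'$ be obtained from $J$ by replacing $m$ with $m+1$. The increasing enumerations of $J$ and $J'$ differ only in position $p$. Thus \eqref{eq:approx} yields
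\[
d(z_p)=V(w(J))-V(w(J')).
\]
It follows that $Pd(z_p)=w(J)-w(J')$ belongs to $\mathcal H$ and has the same norm as $d(z_p)$.

We apply this to $u_q$, $u_{q+1}$, and $u_q\pm u_{q+1}$. Linearity of $P$ and the parallelogram law in $\mathcal H$ give
\[
\norm{d(u_q-u_{q+1})}^2
=2\norm{d(u_q)}^2+2\norm{d(u_{q+1})}^2-\norm{d(u_q+u_{q+1})}^2\le0.
\]
Hence $d(u_q)=d(u_0)$ for all $q$, and $(i,j)=(i_n,j_n)$ has the required property for a suitable $n$.
\end{proof}

We can now pass from local functionals to global ones.

\begin{lemma}\label{lem:global-functional}
For every $\alpha<\kappa$ and $a\in X$, there is $f\in B_{Y^*}$ such that
\begin{align}
f(U(x')-U(x))&\le c_\alpha(x'_\alpha-x_\alpha)^+&&\text{for all }x,x'\in X,\label{eq:monotone}\\
f(U(a+te_\alpha)-U(a))&=c_\alpha t&&\text{for all sufficiently small }\abs t.\label{eq:slope}
\end{align}
\end{lemma}

\begin{proof}
Fix $r_0>0$ such that $U$ is isometric on $B_X(a,r_0)$. Let $\eta>0$, and let $\Lambda\subset X$ be a finite set containing $a$ and at least one other point. By weak$^*$ compactness, it suffices to find $f\in B_{Y^*}$ which satisfies \eqref{eq:slope} for $\abs t\le r_0\delta_\alpha/2$ and satisfies \eqref{eq:monotone} for $x,x'\in\Lambda$ up to an error $4\eta$.

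The convex hull $K$ of $\Lambda$ is compact. There is thus $r>0$ such that $U$ is isometric on $B_X(p,r)$ for every $p\in K$. Put $\rho=\min\set{\eta,r\delta_\alpha/2}$. Take a polygonal path in $K$ which starts at $a$ and has the oriented segment from $x$ to $x'$ as an edge for all distinct $x,x'\in\Lambda$. Subdivide its edges to obtain consecutive vertices $a=p_0,p_1,\dots,p_l$ such that the steps $h_q=p_{q+1}-p_q$ satisfy
\[
\abs{h_q}\le\rho/5,\qquad\sum_{q<l}\abs{h_q}^2\le\rho\eta.
\]
Let $S$ be obtained from $S_\alpha$ by deleting the countable supports of the points of $\Lambda$. For $i\in S$, put
\[
u_q(i)=U\bigl(p_q+\rho e_i/\sqrt2\bigr).
\]

Let $i<j$ in $S$. We have $\norm{\Delta_{ij}u_q}\le\norm{\rho k_{ij}}=\rho$. For $q<l$, the four points used to define $\Delta_{ij}u_q$ and $\Delta_{ij}u_{q+1}$ are within Hilbert distance $\rho$ of $p_q$. The functional given by Lemma~\ref{lem:local-functional} for $B_X(p_q,r)$ therefore takes the value $\ip{\rho k_{ij},g_{ij}}=\rho$ at both of these vectors. So their sum has norm at least $2\rho$.

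Lemma~\ref{lem:ramsey} now provides $i<j$ in $S$ with $\norm{\Delta_{ij}u_q-\Delta_{ij}u_0}\le\eta/l$ for all $q$. For this pair, let $f$ be given by Lemma~\ref{lem:local-functional} for $B_X(a,r_0)$. It satisfies \eqref{eq:slope} in the required range. Since $\rho$ may be decreased at the outset, we can assume that $\rho\le r_0\delta_\alpha/2$. Then $f(\Delta_{ij}u_0)=\rho$, and hence $f(\Delta_{ij}u_q)\ge\rho-\eta/l$ for all $q$. The choice of $S$ ensures that $\ip{h_q,k_{ij}}=0$. By \eqref{eq:one-sided},
\begin{align*}
f(u_{q+1}(i)-u_q(i))
&=f(u_{q+1}(i)-u_q(j))-f(\Delta_{ij}u_q)\\
&\le\norm{\rho k_{ij}+h_q}-\rho+\frac\eta l\\
&\le c_\alpha\ip{h_q,e_\alpha}^++\frac{\abs{h_q}^2}{2\rho}+\frac\eta l.
\end{align*}
Summing over the steps of the edge from $x$ to $x'$ gives
\[
f\bigl(U(x'+\rho e_i/\sqrt2)-U(x+\rho e_i/\sqrt2)\bigr)\le c_\alpha(x'_\alpha-x_\alpha)^++2\eta.
\]
As $U$ is 1-Lipschitz, removing the two translations changes the left side by at most $2\rho\le2\eta$.
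\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
After a translation in the target, we may assume that $U(0)=0$, as above. Fix $\alpha<\kappa$. For $s\in\R$, let $f_s$ be given by Lemma~\ref{lem:global-functional} with $a=se_\alpha$. By \eqref{eq:monotone}, there is a nondecreasing function $\psi_s\colon\R\to\R$ such that
\[
f_s(U(x))=\psi_s(x_\alpha)\quad(x\in X),\qquad\psi_s(0)=0.
\]
By \eqref{eq:slope}, the function $\psi_s$ is affine with slope $c_\alpha$ near $s$. In particular, $f_s\ne0$.

Since $U$ is surjective, the linear map $(f_0,f_s)\colon Y\to\R^2$ has range
\[
\set{(\psi_0(t),\psi_s(t))\mid t\in\R}.
\]
By monotonicity, this set does not contain $(1,-1)$. Thus $f_0$ is a multiple of $f_s$, and $\psi_0$ is affine near $s$. As $s$ is arbitrary, $\psi_0(t)=c_\alpha t$ for all $t$. We conclude that
\[
x_\alpha=c_\alpha^{-1}f_0(U(x))\qquad(x\in X).
\]
Such a formula holds for every $\alpha$. Hence $U$ is injective and $U^{-1}$ is linear. A linear locally isometric map preserves all distances.
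\end{proof}

\section{The counterexamples}\label{sec:counterexamples}

It remains to fill the holes so that every target point is attained exactly once.

\subsection{Proof of the main theorem}

Here the recursion has length $\omega_1$ for every $\kappa$, and each step fills $\kappa$ holes.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Clearly \ref{it:czero} implies \ref{it:some}, and \ref{it:some} implies \ref{it:card} by Proposition~\ref{prop:lower}. Assume that $\kappa\ge\aT$. Let $X=c_0(\kappa)$, and let $E$, $F$, and $\Phi$ be as in Lemma~\ref{lem:closed}. Apply Lemma~\ref{lem:holes} with $R_n=2n+11$. Since $\kappa$ is uncountable, we can relabel the holes as $H_i$, where
\[
i=(\alpha,n,\xi),\qquad\alpha<\omega_1,\quad n\ge1,\quad\xi<\kappa,
\]
and $H_i$ has radius $R_n$. We call $\alpha$ the level of $i$.

Let $Y$ be the $c_0$-sum of $E$ and of one copy $F_i$ of $F$ for each $i$. Let $Y_\alpha$ be the closed span of $E$ and the summands of level less than $\alpha$. All these spaces are linearly isometric to $c_0(\kappa)$. Let $D_\alpha$ be the complement in $X$ of the union of the holes of level at least $\alpha$. Since every vector of $Y$ has countable support,
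\[
X=\bigcup_{\alpha<\omega_1}D_\alpha,
\qquad
Y=\bigcup_{\alpha<\omega_1}Y_\alpha.
\]
We define $U$ on the increasing sets $D_\alpha$ by recursion, maintaining the condition
\begin{equation}\label{eq:invariant}
U\text{ is injective on }D_\alpha,
\text{ and }U(D_\alpha)\text{ is an $F_\sigma$ subset of }Y_\alpha.
\end{equation}

On $D_0$, put $U=\Phi$. The set $D_0$ is closed, and $\Phi$ is injective and bi-Lipschitz on bounded sets. Hence \eqref{eq:invariant} holds for $\alpha=0$. At a limit ordinal $\alpha<\omega_1$, the set $D_\alpha$ is the countable increasing union of the earlier sets, so \eqref{eq:invariant} persists.

Suppose that \eqref{eq:invariant} holds for $\alpha$. In this paragraph and the next, $i$ ranges over the indices of level $\alpha$. By Lemma~\ref{lem:partition} and the inequality $\kappa\ge\aT$, we can write
\[
Y_\alpha\setminus U(D_\alpha)=\bigcup_iC_i
\]
with pairwise disjoint closed sets $C_{(\alpha,n,\xi)}\subset B_{Y_\alpha}(0,n)$, some of which may be empty. Lemma~\ref{lem:closed}, applied to $Y_\alpha$, $C_i$, and $H_i$, gives a map $h_i\colon X\to Y_\alpha\times F_i\subset Y_{\alpha+1}$. Put $U=h_i$ on $H_i$. By \ref{C3}, the set $U(H_i)$ is the union of $C_i$ and
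\[
A_i=h_i(H_i)\setminus Y_\alpha.
\]
A point of $A_i$ has a nonzero component in $F_i$ and in no other summand of level $\alpha$. The sets $U(D_\alpha)$, $C_i$, and $A_i$ are therefore pairwise disjoint. Together with \ref{C2}, this shows that $U$ is injective on $D_{\alpha+1}$ and that
\begin{equation}\label{eq:image}
U(D_{\alpha+1})=Y_\alpha\cup\bigcup_iA_i.
\end{equation}

By \ref{C2}, we can write $A_i=\bigcup_{m\ge1}A_{i,m}$, where $A_{i,m}$ is closed and its points have $F_i$-components of norm at least $1/m$. For fixed $m$, the sets $A_{i,m}$ are at mutual distances at least $1/m$, so their union is closed. Hence the set in \eqref{eq:image} is $F_\sigma$. This proves \eqref{eq:invariant} for $\alpha+1$ and completes the recursion.

The resulting map $U\colon X\to Y$ is injective by \eqref{eq:invariant} and surjective by \eqref{eq:image}. By \ref{C1} and Lemma~\ref{lem:holes}, it preserves short distances and is not an isometry. Composing with a linear isometry of $Y$ onto $c_0(\kappa)$ proves \ref{it:czero}.
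\end{proof}

\begin{remark}
For surjections, the threshold is $\aleph_1$ in ZFC. Let $\kappa$ be any uncountable cardinal, and take $C_{(\alpha,n,\xi)}=B_{Y_\alpha}(0,n)$ in the construction above. By \ref{C3} and Lemma~\ref{lem:holes}, we obtain a surjection of $c_0(\kappa)$ onto itself which preserves short distances but not all distances. Thus the density assumption in Mori's theorem \cite[Theorem~3]{mori} is optimal.
\end{remark}

\subsection{Arbitrary source spaces}

When $\kappa^{\aleph_0}=\kappa$, there are enough holes to treat the missing points one at a time.

\begin{proof}[Proof of Theorem~\ref{thm:every}]
We first choose a switch from $X$ to a space $E$ with $\abs E\le\kappa$, and put $Y=E^3$. For \ref{it:CK}, use Lemma~\ref{lem:switch} with $W=C(B_{X^*})$, together with \eqref{eq:size}. Then $Y=W^9$ is a $C(K)$ space. For \ref{it:refl}, use Lemma~\ref{lem:reflexive-switch}. Each space in \ref{it:self} has density and cardinality $\cont$, is linearly isometric to a $C(K)$ space, and is linearly isometric to its own ninth power. In that case, use Lemma~\ref{lem:switch} with $W=X$.

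Let $T$ be the width and $\Phi$ the base map. Since $\Phi$ embeds a ball of $X$ isometrically, $\dens E\ge\kappa$. As $\kappa$ is uncountable, the linear span of fewer than $\kappa$ vectors has infinite codimension in $E$.

Apply Lemma~\ref{lem:holes} with $R_n=2n+3T+1$, and list the holes as $(H_\zeta)_{\zeta<\kappa}$. Let $R_{n_\zeta}$ be the radius of $H_\zeta$. Each positive integer occurs as $n_\zeta$ for $\kappa$ values of $\zeta$. Well order $Y$ so that every point has fewer than $\kappa$ predecessors.

Put $U=(\Phi,0,0)$ outside the holes. We fill $H_\zeta$ at step $\zeta$, and we record three vectors of $E$ at each step. Let $Z_\zeta$ be the linear span of the vectors recorded before step $\zeta$. The recursive assumption is that the part of $U$ defined so far is injective and takes its values in $E\times E\times Z_\zeta$.

The subspace $Z_\zeta$ has infinite codimension. In particular, some point of $B_Y(0,n_\zeta)$ has not yet been attained. Let $y^\zeta$ be the first such point, and let $Z$ be the span of $Z_\zeta$ and the third coordinate $y^\zeta_3$. Choose unit vectors $\tau_1,\tau_2$ which are linearly independent modulo $Z$. Define $U$ on $H_\zeta$ by Lemma~\ref{lem:point}, and record $y^\zeta_3$, $\tau_1$, and $\tau_2$. The center of $H_\zeta$ receives the new value $y^\zeta$. By \ref{P3}, all other values on $H_\zeta$ have their third coordinates outside $Z$, so they are also new. In view of \ref{P2}, the recursive assumption is preserved. It also passes to limit ordinals.

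We obtain an injection $U\colon X\to Y$. Suppose that it omits a point $y$, and choose an integer $n\ge\max\set{1,\norm y}$. Then $y^\zeta$ precedes $y$ whenever $n_\zeta=n$. These are $\kappa$ distinct predecessors of $y$, which is impossible. So $U$ is a bijection. By \ref{P1} and Lemma~\ref{lem:holes}, it preserves short distances and is not an isometry.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gch}]
Under GCH we have $\aT=\aleph_1$, so the first assertion follows from Theorem~\ref{thm:threshold}. If $\kappa$ has uncountable cofinality, then $\kappa^{\aleph_0}=\kappa$, and Theorem~\ref{thm:every} applies. Otherwise, $\kappa$ is $\aleph_0$ or an uncountable strong limit cardinal of countable cofinality. Proposition~\ref{prop:lower} or Theorem~\ref{thm:rigid} then gives a rigid space of density $\kappa$.
\end{proof}

Without GCH, we have shown that a rigid space of infinite density $\kappa$ exists when $\kappa<\aT$, when $\kappa^+<\cont$, and when $\kappa$ is a strong limit cardinal of countable cofinality. Our arguments do not decide the other cardinals with $\kappa^{\aleph_0}>\kappa$.

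\begin{problem}
Is it provable in ZFC that a rigid Banach space of density $\kappa$ exists for every infinite cardinal $\kappa$ with $\kappa^{\aleph_0}>\kappa$?
\end{problem}

\end{document}
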